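# A Continuous-Time Distributed Algorithm for Convex Extended Monotropic Optimization over Time-Varying Digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the extended monotropic optimization problem, in which agents minimize a sum of private nonsmooth convex costs under private set constraints and a coupling affine equality. We give a continuous-time algorithm that needs no tuning and runs over any uniformly strongly connected time-varying digraph, balanced or not. Without strict convexity, the primal and dual estimates converge to an optimal pair whenever a Lagrange multiplier exists, and a running average has error $o(1/t)$. Without any constraint qualification, this average approaches the solution set whenever that set is bounded. For sufficiently large gains, convergence is exponential on linear and piecewise linear-quadratic programs. Two examples show that the multiplier and boundedness hypotheses cannot be dropped for any method that depends continuously on the problem data.

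## I. Introduction

Resource allocation, economic dispatch and network flow problems couple the decisions of many agents through a few linear equations. Their common model is monotropic optimization [1], or extended monotropic optimization (EMO) [2] when the decisions are vectors.

Zeng, Yi, Hong and Xie [3] proposed two continuous-time distributed algorithms for nonsmooth EMO problems. They proved convergence for a fixed undirected graph and strictly convex costs, under Slater's condition. For their derivative feedback algorithm they also assumed a convex-valued right-hand side, so that solutions exist.

Later work relaxed either the costs or the graph. On fixed undirected graphs, strict convexity was removed by Falsone et al. [4] in discrete time, and by Li and Su [5] in continuous time for differentiable costs. On digraphs the usual saddle-point dynamics can be unstable [6], and the results of [5], [7] for weight-balanced digraphs assume strong convexity. So does the recent fixed-step method of Kim and Ahn [8] for time-varying digraphs, which also needs doubly stochastic weights.

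For merely convex costs on time-varying unbalanced digraphs, the closest results we know are in discrete time. Gu et al. [9] use diminishing steps and obtain the rate $O(\log k/\sqrt k)$. Aybat and Hamedani [10] prove convergence with an ergodic $O(1/k)$ rate, using an inner consensus loop whose length grows with $k$. Both works need a multiplier to exist.

This paper makes three contributions.

1. We remove all four hypotheses of [3] listed above, using the same subgradient and projection operations (Theorem V.1). The algorithm has no inner loop, no step-size schedule and no global parameter. When a multiplier exists, its step sizes stay bounded away from zero.
2. We prove exponential convergence on time-varying digraphs under an error bound, in place of strong convexity (Theorem V.2).
3. We show that a guarantee of convergence for *every* solvable convex EMO problem is impossible, even for centralized methods, if the method is continuous in the data (Theorem VI.1).

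The design borrows derivative feedback from [3], push-sum from [11], [12], tracking of the constraint violation from [4], [5], and cascaded consensus filters from [13]. The gain law is of the kind used in high-gain adaptive control [14]. The new ingredient is a last filter stage that makes the error in each multiplier estimate an exact time derivative.

Section II collects preliminaries, and Sections III and IV present the problem and the algorithm. Section V proves convergence, Section VI gives the two examples, and Section VII concludes.

## II. Mathematical Preliminaries

### A. Notation

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the Euclidean inner product and norm, and $[a]_+=\max\{a,0\}$. For a stacked vector $v=(v_1,\dots,v_n)$ with blocks of equal size, let $\bar v=\frac1n\sum_i v_i$. We call $v$ *zero-sum* if $\bar v=0$.

### B. Graph Theory

A time-varying digraph is given by measurable weights $a_{ij}(t)\in[0,a_{\max}]$ with $a_{ii}=0$. Agent $i$ hears agent $j$ when $a_{ij}(t)>0$. The Laplacian acts on stacked scalars or vectors by
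$$
(L(t)v)_i=\Big(\sum_j a_{ji}(t)\Big)v_i-\sum_j a_{ij}(t)v_j ,
$$
so $L(t)v$ is always zero-sum. The graph is *weight-balanced* if $L(t)1_n=0$. It is *uniformly strongly connected* if there are $T,\delta>0$ such that, for every $t\ge0$, the arcs $j\to i$ with $\int_t^{t+T}a_{ij}\ge\delta$ form a strongly connected digraph.

The next lemma is the continuous-time form of the standard push-sum estimate [12].

**Lemma II.1.** Let the graph be uniformly strongly connected, and let $\Phi$ be the transition matrix of $\dot v=-L(t)v$. There are $\rho,\gamma,C>0$, depending only on $n,a_{\max},\delta,T$, such that:

1. $\|\Phi(t,\tau)v\|\le Ce^{-\gamma(t-\tau)}\|v\|$ for zero-sum $v$ and $t\ge\tau$;
2. $w(t)=\Phi(t,0)1_n$ satisfies $\bar w=1$ and $\rho\le w_i\le n$.

*Proof.* The matrix $\Phi$ is nonnegative and column stochastic. Nonnegative solutions satisfy $\dot v_i\ge-na_{\max}v_i+a_{ij}v_j$, so
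$$
\Phi_{ii}(t,\tau)\ge e^{-na_{\max}(t-\tau)},\qquad \Phi_{ij}(\tau+T,\tau)\ge e^{-na_{\max}T}\int_\tau^{\tau+T}a_{ij}.
$$
In each window of length $T$, the set reached from a given node gains a node unless it already contains all of them. Hence every entry of $\Phi(\tau+nT,\tau)$ is at least $\rho=(\min\{1,\delta\}e^{-na_{\max}T})^n$. With the diagonal bound, this proves 2). Subtracting $\rho1_n1_n^\top$ shows that this matrix contracts the $\ell_1$ norm of zero-sum vectors by the factor $1-n\rho$, which proves 1). ∎

### C. Convex Analysis and Projection Operator

A convex function $f$ on an open convex set is locally Lipschitz. Its subdifferential is nonempty and locally bounded, and has a closed graph [15]. If $x(\cdot)$ is locally absolutely continuous, then for almost every $t$,
$$
\tfrac{d}{dt}f(x(t))=\langle g,\dot x(t)\rangle\quad\text{for all }g\in\partial f(x(t)),\tag{1}
$$
because $\tau\mapsto f(x(\tau))-\langle g,x(\tau)\rangle$ is minimal at $\tau=t$.

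The projection $P_\Omega$ onto a nonempty closed convex set is nonexpansive. The point $P_\Omega(a)\in\Omega$ is characterized by
$$
\langle a-P_\Omega(a),\,v-P_\Omega(a)\rangle\le0\quad\text{for all }v\in\Omega.\tag{2}
$$

## III. Problem Description

Agent $i$ knows a cost $f^i$, a set $\Omega_i\subset\mathbb R^{q_i}$, a matrix $W_i\in\mathbb R^{m\times q_i}$ and a vector $d_i\in\mathbb R^m$. Put $\Omega=\prod_i\Omega_i$, $W=[W_1,\dots,W_n]$, $\overline W=\mathrm{diag}\{W_1,\dots,W_n\}$ and $d_0=\sum_id_i$. The EMO problem is
$$
\min_{x\in\Omega}\ f(x)=\sum_{i=1}^nf^i(x_i)\quad\text{subject to}\quad r(x):=d_0-Wx=0.\tag{3}
$$

The following assumption is in force throughout Sections III–V.

**Assumption III.1.**

1. The graph is uniformly strongly connected.
2. Each $\Omega_i$ is closed and convex, and $f^i$ is convex on an open convex set containing $\Omega_i$.
3. The solution set $X^*$ of (3) is nonempty.

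Let $f^*$ be the optimal value and $\varphi(\theta)=\inf_{x\in\Omega}\{f(x)+\langle\theta,r(x)\rangle\}$ the dual function. There is *no duality gap* if $\sup\varphi=f^*$, and $\theta$ is a *multiplier* if $\varphi(\theta)=f^*$.

Let $\mathcal K$ be the closed set of pairs $(\xi,\theta)$ with $\xi\in X^*$ and $\theta$ a multiplier. By the Karush–Kuhn–Tucker conditions, $(\xi,\theta)\in\mathcal K$ if and only if $\xi$ is feasible and some $g\in\partial f(\xi)$ satisfies
$$
\langle g-W^\top\theta,\ \xi-v\rangle\le0\quad\text{for all }v\in\Omega.\tag{4}
$$
A multiplier exists under Slater's condition, and also whenever $\Omega$ is polyhedral [15, Theorem 28.2].

**Remark III.1.** A coupled convex inequality $\sum_ic_i(x_i)\le0$ fits (3). One adds variables $\sigma_i$, the local constraints $c_i(x_i)\le\sigma_i$ and the equation $\sum_i\sigma_i=0$. The new costs are not strictly convex, which Assumption III.1 allows.

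**Lemma III.1.** Suppose that $X^*$ is bounded. If $x^k\in\Omega$, $r(x^k)\to0$ and $\limsup f(x^k)\le f^*$, then $\mathrm{dist}(x^k,X^*)\to0$. Moreover, there is no duality gap.

*Proof.* All cluster points of such a sequence lie in $X^*$. Fix $\xi\in X^*$ and $R_0>\operatorname{diam}X^*$. Suppose that $\|x^k-\xi\|>R_0$ infinitely often. By convexity, the points of the segments $[\xi,x^k]$ at distance $R_0$ from $\xi$ form another such sequence. It has a cluster point in $X^*$ at distance $R_0$ from $\xi$, which is impossible. So $(x^k)$ is bounded, $\mathrm{dist}(x^k,X^*)\to0$ and $f(x^k)\to f^*$.

Consequently, for $\varepsilon>0$ the point $(0,f^*-\varepsilon)$ lies outside the closure of the convex set $\{(r(x),\alpha):x\in\Omega,\ \alpha\ge f(x)\}$. Strict separation gives $(\theta,\tau)$ with $\langle\theta,r(x)\rangle+\tau f(x)>\tau(f^*-\varepsilon)$ on $\Omega$. Taking $x=\xi$ shows $\tau>0$, so $\varphi(\theta/\tau)\ge f^*-\varepsilon$. ∎

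## IV. Optimization Algorithm

In the *distributed cascaded feedback algorithm* (DCFA), agent $i$ runs
$$
\begin{aligned}
\dot x_i&=P_{\Omega_i}\big[x_i-h_i^{-1}(g_i-W_i^\top\lambda_i)\big]-x_i,\qquad g_i\in\partial f^i(x_i),\\
\dot h_i&=\frac{\|\dot x_i\|^2}{1+\|x_i\|^2},
\end{aligned}\tag{5}
$$
together with the filters
$$
\begin{aligned}
\dot w_i&=-(Lw)_i, &\dot y_i&=-(Ly)_i-W_i\dot x_i,\\
\dot z_i&=-(Lz)_i+y_i-2W_i\dot x_i,\qquad &\dot s_i&=-(Ls)_i+z_i .
\end{aligned}\tag{6}
$$
Its multiplier estimate is
$$
\lambda_i=\frac{z_i}{w_i}+\sum_ja_{ij}\frac{w_j}{w_i}\Big(\frac{s_j}{w_j}-\frac{s_i}{w_i}\Big).\tag{7}
$$
Here $h_i,w_i\in\mathbb R$ and $y_i,z_i,s_i\in\mathbb R^m$. The initial values satisfy
$$
x_i(0)\in\Omega_i,\quad h_i(0)\ge1,\quad w_i(0)=1,\quad \sum_iy_i(0)=r(x(0)),
$$
and are otherwise arbitrary. The last condition holds for the local choice $y_i(0)=d_i-W_ix_i(0)$. A *solution* is a locally absolutely continuous function satisfying (5)–(7) almost everywhere. Each agent also keeps the running average
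$$
\hat x_i(t)=\frac2{t^2}\int_0^t\tau\,x_i(\tau)\,d\tau .
$$

An agent transmits the $3m+1$ numbers $(w_i,y_i,z_i,s_i)$. As usual with push-sum, it must know its total outgoing weight. Since (7) involves only states, there is no algebraic loop.

**Remark IV.1.** The quotient rule and (6) give
$$
\lambda_i=\frac{d}{dt}\Big(\frac{s_i}{w_i}\Big).\tag{8}
$$
This identity is the purpose of $s_i$. With the simpler estimate $z_i/w_i$, the Lyapunov derivative would contain the product of a consensus error and $x-x^*$. Such a term is normally absorbed by strong convexity. By (8), our consensus error is a derivative, so integration by parts replaces $x-x^*$ with $\dot x$. The gains $h_i$ then absorb the result.

## V. Convergence Analysis

### A. Lyapunov Inequality

Fix a solution. Write $p=\dot x$, $r=r(x(t))$ and $H=\mathrm{diag}\{h_iI_{q_i}\}\ge I$. Since $x+p\in\Omega$, the formula
$$x(t)=e^{-t}x(0)+\int_0^te^{\tau-t}(x+p)(\tau)\,d\tau$$
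shows that $x(t)\in\Omega$. By (2) and (5),
$$
\langle Hp+g-\overline W^\top\lambda,\ x+p-v\rangle\le0\quad\text{for all }v\in\Omega.\tag{9}
$$
Averaging (6) and using $\dot r=-Wp$ gives $\bar y=r/n$, $\dot{\bar z}=(r+2\dot r)/n$ and $\dot{\bar s}=\bar z$. Define $\eta=\bar z-r/n$ and $u_i=s_i/w_i-\bar s$. Then, by (8),
$$
n\dot\eta=r+\dot r,\qquad \lambda_i=\eta+r/n+\dot u_i.\tag{10}
$$
Let $e=(e^y,e^z,e^s)$, where $e^y_i=y_i-w_i\bar y$ and $e^z,e^s$ are defined in the same way. In this subsection, $C$ and $c$ denote positive constants that depend only on $n,a_{\max},\delta,T$ and $\|\overline W\|$.

**Lemma V.1.** We have $\|u\|+\|\dot u\|\le C\|e\|$. There is a quadratic form $U(t,e)$ such that, along solutions,
$$
c\|e\|^2\le U\le C\|e\|^2,\qquad \dot U\le-\tfrac12\|e\|^2+C\|p\|^2 .
$$

*Proof.* We have $u_i=e_i^s/w_i$ and, by (7),
$$\dot u_i=e_i^z/w_i+\sum_ja_{ij}(w_j/w_i)(u_j-u_i).$$
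The first claim follows from Lemma II.1.

Put $b_i=W_ip_i-w_iWp/n$. Then $b$ is zero-sum, $\|b\|\le C\|p\|$, and (6) gives
$$
\dot e^y=-Le^y-b,\qquad \dot e^z=-Le^z+e^y-2b,\qquad \dot e^s=-Le^s+e^z .
$$
This system evolves in the space of triples of zero-sum vectors. Its transition matrix is $\Psi(\tau,t)=\exp((\tau-t)N)\otimes\Phi(\tau,t)\otimes I_m$, where $N$ is the $3\times3$ lower shift. On that space, Lemma II.1 and the boundedness of $L$ give, for $\tau\ge t$,
$$
\exp(-C(\tau-t))\|e\|\le\|\Psi(\tau,t)e\|\le C(1+\tau-t)^2\exp(-\gamma(\tau-t))\|e\| .
$$
Thus $U(t,e)=\int_t^\infty\|\Psi(\tau,t)e\|^2d\tau$ has the stated bounds. Its derivative along the unforced system is $-\|e\|^2$. Along the forced system we therefore have $\dot U\le-\|e\|^2+C\|e\|\|p\|$, and Young's inequality finishes the proof. ∎

For a feasible point $\xi$, a vector $\theta\in\mathbb R^m$ and a constant $K$, define
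$$
\begin{aligned}
G&=f(x)-f(\xi)+\langle\theta,r\rangle,\\
Q&=\tfrac12\langle H(x-\xi),x-\xi\rangle+\tfrac n2\|\eta-\theta\|^2+\tfrac1{2n}\|r\|^2-\langle u,\overline W(x-\xi)\rangle+KU,\\
V&=Q+G,\qquad D=\|p\|^2+\tfrac1n\|r\|^2+\|e\|^2 .
\end{aligned}
$$
We add the subscripts $\xi,\theta$ when needed.

**Lemma V.2.** There are constants $K,\kappa>0$, depending only on $n,a_{\max},\delta,T$ and $\|\overline W\|$, such that
$$
Q\ge\tfrac14\|x-\xi\|^2+\tfrac n2\|\eta-\theta\|^2+\tfrac1{2n}\|r\|^2+\|e\|^2,\tag{11}
$$
and, outside a null set of times that does not depend on $(\xi,\theta)$,
$$
\dot V\le-G-D+\sum_i\Big(\kappa-h_i+\frac{\|x_i-\xi_i\|^2}{2(1+\|x_i\|^2)}\Big)\|p_i\|^2.\tag{12}
$$
Consequently,
$$
\dot V\le-G-D+\beta(t)(1+Q),\tag{13}
$$
where $\beta\ge0$ and the integral of $\beta$ is at most a constant $B$. This constant depends on $\xi$, but not on $\theta$ or on the length of the time interval.

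*Proof.* We have $|\langle u,\overline W(x-\xi)\rangle|\le\frac14\|x-\xi\|^2+C\|e\|^2$. Hence (11) holds for a sufficiently large $K\ge4$.

Take $v=\xi$ in (9), and use (1) and $\langle g,x-\xi\rangle\ge f(x)-f(\xi)$. This gives
$$
\langle Hp,x-\xi\rangle+\langle Hp,p\rangle+\tfrac d{dt}f(x)+f(x)-f(\xi)\le\langle\lambda,\overline W(x-\xi+p)\rangle .
$$
Since $W(x-\xi+p)=-(r+\dot r)$, (10) splits the right side into the two terms
$$
\begin{aligned}
-\langle\eta+\tfrac rn,\ r+\dot r\rangle&=-\tfrac d{dt}\Big(\tfrac n2\|\eta-\theta\|^2+\tfrac1{2n}\|r\|^2+\langle\theta,r\rangle\Big)-\langle\theta,r\rangle-\tfrac1n\|r\|^2,\\
\langle\dot u,\overline W(x-\xi+p)\rangle&=\tfrac d{dt}\langle u,\overline W(x-\xi)\rangle+\langle\dot u-u,\overline Wp\rangle .
\end{aligned}
$$
Collecting the derivatives, we obtain
$$
\dot V\le-G-\langle Hp,p\rangle-\tfrac1n\|r\|^2+\tfrac12\sum_i\dot h_i\|x_i-\xi_i\|^2+\langle\dot u-u,\overline Wp\rangle+K\dot U .
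$$
By Lemma V.1, the last two terms sum to at most $(1-K/2)\|e\|^2+C(1+K)\|p\|^2$. This proves (12) with $\kappa=1+C(1+K)$.

Next, $\|x_i-\xi_i\|^2\le(1+\|x_i\|^2)(1+\|\xi\|^2)$. So the $i$th summand in (12) is at most
$$[\kappa_\xi-h_i]_+\,\dot h_i\,(1+\|x_i\|^2),\qquad \kappa_\xi=\kappa+\tfrac12(1+\|\xi\|^2).$$
By (11), $1+\|x_i\|^2\le(8+2\|\xi\|^2)(1+Q)$. Thus (13) holds with
$$
\beta=(8+2\|\xi\|^2)\sum_i[\kappa_\xi-h_i]_+\dot h_i .
$$
Each $h_i$ is nondecreasing, so $\int[\kappa_\xi-h_i]_+\dot h_i\,dt\le\kappa_\xi^2/2$. ∎

### B. Existence of Solutions

The right side of (5) need not be convex-valued, so the standard existence theorem for differential inclusions does not apply. We use instead the chain-rule argument known from doubly nonlinear evolution equations [16].

**Lemma V.3.** DCFA has a solution from every admissible initial value, and every solution extends to $[0,\infty)$.

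*Proof.* *Local existence.* Start at any time $t_0$ with $x(t_0)\in\Omega$ and $h_i(t_0)\ge1$. The function $w$ does not depend on the other states, and $\lambda$ is linear in $(z,s)$ with bounded measurable coefficients.

Near $x_i(t_0)$, the cost $f^i$ agrees with a globally Lipschitz convex function, namely the supremum of its supporting affine functions at the points of a small ball. We may therefore assume that each $f^i$ is globally Lipschitz. Mollification gives smooth separable convex functions $f_k$ that converge uniformly to $f$ and have uniformly bounded gradients.

With $f_k$ in place of $f$, DCFA is a Carathéodory differential equation, locally Lipschitz in the state. Its right side is bounded near the initial state, uniformly in $k$. Its solutions thus exist and are equi-Lipschitz on a common compact interval $J$.

Along a subsequence, the states and $\lambda^k$ converge uniformly, while $p^k\rightharpoonup p=\dot x$ and $g^k=\nabla f_k(x^k)\rightharpoonup g$ weakly in $L^2(J)$. The linear equations (6), (7) pass to the limit. So do the subgradient inequality and the convex constraint $x^k+p^k\in\Omega$. Hence $g\in\partial f(x)$ and $x+p\in\Omega$ almost everywhere. By (1),
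$$
\int_J\langle g^k,p^k\rangle\to\int_J\langle g,p\rangle,
$$
because the two sides are the increments of $f_k(x^k)$ and $f(x)$ over $J$.

Now integrate (9) for the $k$th solution, with an $\Omega$-valued function $v\in L^2(J)$, and let $k\to\infty$. We get
$$
\limsup_k\int_J\big(\langle Hp^k,p^k\rangle-\langle Hp,p\rangle\big)+\int_J\langle Hp+g-\overline W^\top\lambda,\ x+p-v\rangle\le0 .
$$
The choice $v=x+p$ shows that $p^k\to p$ strongly in $L^2(J)$. Therefore the equation for $h$ passes to the limit, and the first term vanishes. Next choose $v=P_\Omega[x-H^{-1}(g-\overline W^\top\lambda)]$. By (2), applied blockwise,
$$\langle H(v-x)+g-\overline W^\top\lambda,\ v-x-p\rangle\le0.$$
Adding the two inequalities gives $\int_J\langle H(x+p-v),x+p-v\rangle\le0$. So $x+p=v$ almost everywhere, which is (5).

*Continuation.* Fix a feasible $\xi$, take $\theta=0$, and let $c_1=2\|g_\xi\|^2$ for some $g_\xi\in\partial f(\xi)$. By (11), $G\ge-\|g_\xi\|\|x-\xi\|\ge-Q/2-c_1$. Thus $Z=V+c_1+1\ge1+Q/2$, and (13) gives $\dot Z\le(1+c_1+2\beta)Z$.

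It follows that $Q$ is bounded on bounded intervals. So are $x,\eta,r,e$, then $g,\lambda,p$, and finally all states and their derivatives. A solution on $[0,t_1)$ with $t_1<\infty$ therefore has a limit at $t_1$ and can be continued. ∎

The local argument also applies, with $H=I$, to the derivative feedback algorithm of [3]. The convex-valuedness assumption made there is thus not needed for existence.

### C. Convergence of DCFA

**Theorem V.1.** Under Assumption III.1, every solution of DCFA on $[0,\infty)$ has the following properties.

(i) If a multiplier exists, then $x,h,w,y,z,\lambda$ are bounded, and there is $(x^*,\lambda^*)\in\mathcal K$ such that $x(t)\to x^*$ and $\lambda_i(t)\to\lambda^*$ for all $i$. Moreover,
$$
|f(\hat x(t))-f^*|+\|W\hat x(t)-d_0\|=o(1/t).
$$

(ii) If there is no duality gap, then $f(\hat x(t))\to f^*$ and $W\hat x(t)\to d_0$.

(iii) If $X^*$ is bounded, then $\mathrm{dist}(\hat x(t),X^*)\to0$. In particular, for strictly convex costs, $\hat x(t)$ converges to the solution without any constraint qualification.

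*Proof.* Let $\xi\in X^*$, $\varepsilon\in[0,1]$ and $\varphi(\theta)\ge f^*-\varepsilon$, so that $G\ge-\varepsilon$. The function
$$Z=V+2+\int_0^t(G+\varepsilon+D)$$
satisfies $Z\ge1+Q$. By (13), $\dot Z\le\varepsilon+\beta Z$. Gronwall's inequality gives
$$
Q(t)+\int_0^t(G+\varepsilon+D)\,d\tau\le\exp(B)\,\big(V(0)+2+\varepsilon t\big).\tag{14}
$$

Put $F(t)=\int_0^t(f(x)-f^*)\,d\tau$. By (10),
$$
R(t):=\int_0^tr\,d\tau=n\eta(t)-r(t)-n\eta(0)+r(0).
$$
Jensen's inequality and integration by parts yield
$$
\begin{aligned}
r(\hat x(t))&=\frac2t\Big(R(t)-\frac1t\int_0^tR\Big),\\
-\varepsilon-\langle\theta,r(\hat x(t))\rangle\le f(\hat x(t))-f^*&\le\frac2t\Big(F(t)-\frac1t\int_0^tF\Big).
\end{aligned}\tag{15}
$$

(i) For any $(\xi,\theta)\in\mathcal K$, apply (14) with $\varepsilon=0$. Then $Q$ is bounded, and $G$ and $D$ are integrable on $[0,\infty)$. By (11), (10) and Lemma V.1, the variables $x,y,z,\lambda$ are bounded. Since $\dot h_i\le D$, the gains are bounded too. Also, $V\ge0$, and (13) bounds $\dot V$ above by an integrable function. Hence $V_{\xi,\theta}(t)$ has a limit for every $(\xi,\theta)\in\mathcal K$.

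We conclude as in Opial's argument [17]. Choose times $t_k\to\infty$ at which (9) holds and $D(t_k)\to0$. Along a subsequence, $(x,\eta,g)(t_k)\to(x^*,\lambda^*,g^*)$, with $g^*\in\partial f(x^*)$ and $r(x^*)=0$. At these times $Hp\to0$ and $\lambda_i\to\lambda^*$. The limit of (9) is (4), so $(x^*,\lambda^*)\in\mathcal K$.

Now $V_{x^*,\lambda^*}(t_k)\to0$, and therefore $V_{x^*,\lambda^*}(t)\to0$. By (11), $x\to x^*$, $\eta\to\lambda^*$, $r\to0$ and $e\to0$. By (10), $\lambda_i\to\lambda^*$.

It follows that $R(t)$ converges, and so does $F(t)=\int_0^tG-\langle\theta,R(t)\rangle$. Both brackets in (15) then tend to zero, which gives the rate.

(ii) Fix $\xi\in X^*$. For each $\varepsilon\in(0,1]$ there is a $\theta$ as above. By (11) and (14), $R(t)=O(\sqrt t)$. Since
$$F(t)=\int_0^t(G+\varepsilon)-\varepsilon t-\langle\theta,R(t)\rangle,$$
(14) gives $\limsup|F(t)|/t\le\exp(B)\varepsilon$. The constant $B$ does not depend on $\theta$, so $F(t)=o(t)$. Now (15) gives $r(\hat x)\to0$ and
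$$f^*-\varepsilon\le\liminf f(\hat x)\le\limsup f(\hat x)\le f^*$$
for every $\varepsilon\in(0,1]$.

(iii) Combine (ii) with Lemma III.1. ∎

### D. Exponential Convergence

We say that (3) has an *error bound* if $\mathcal K\neq\emptyset$ and, for each bounded subset of $\Omega\times\mathbb R^m$, there is $M$ such that on this subset
$$
\mathrm{dist}((x,\theta),\mathcal K)\le M\big(\|x-P_\Omega[x-g+W^\top\theta]\|+\|r(x)\|\big)\quad\text{for all }g\in\partial f(x).\tag{16}
$$

This holds if the $\Omega_i$ are polyhedra and the $f^i$ are finite, convex and piecewise linear-quadratic. Indeed, the graphs of $\partial f$ and $P_\Omega$ are then finite unions of polyhedra [18, 12.30 and 12.31]. So is the graph of the set-valued map that sends $(x,\theta)$ to the two residual vectors in (16), and the zero set of this map is $\mathcal K$. Robinson [19] proved that any map $S$ with such a graph satisfies $S(a)\subset S(0)+M\|a\|\mathbb B$ for some $M$ and all small $a$, where $\mathbb B$ is the unit ball. Applied to the inverse of the residual map, this gives (16) for small residuals. For the other residuals, (16) follows from boundedness.

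**Theorem V.2.** Suppose that (3) has an error bound and that $h_i(0)\ge\kappa+1$ for all $i$, with $\kappa$ from Lemma V.2. Then $x(t)\to x^*$ and $\lambda_i(t)\to\lambda^*$ exponentially.

*Proof.* In this proof, constants may depend on the problem and on the solution. Let $\mathcal K_0$ be the compact set of points of $\mathcal K$ within distance $1$ of the limit $(x^*,\lambda^*)$. Consider times so large that $(x,\eta)$ stays within $1/3$ of this limit. Then $\|x-\xi\|^2\le2$ on $\mathcal K_0$, and (12) gives
$$
\dot V_{\xi,\theta}\le-G_{\xi,\theta}-D\quad\text{for all }(\xi,\theta)\in\mathcal K_0 .
$$
Let $\Xi(t)=\min_{\mathcal K_0}V_{\xi,\theta}(t)\ge0$. It is a minimum of equi-Lipschitz functions. Hence $\dot\Xi\le-G_{\xi,\theta}-D$ for almost every $t$, where $(\xi,\theta)$ is a minimizer at time $t$.

By (2) and (9), $x+p=P_\Omega[x+p-Hp-g+\overline W^\top\lambda]$. Nonexpansiveness, (10) and the boundedness of $H$ give
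$$
\|x-P_\Omega[x-g+W^\top\eta]\|\le\|p\|+\|(I-H)p\|+\|\overline W^\top\lambda-W^\top\eta\|\le C\sqrt D .
$$
Let $(\xi',\theta')$ be a point of $\mathcal K$ nearest to $(x,\eta)$. It lies in $\mathcal K_0$, and (16) places it within $C\sqrt D$ of $(x,\eta)$. So $Q_{\xi',\theta'}\le CD$. By (11), we also have $\|\eta-\theta\|\le C\sqrt\Xi$. Therefore
$$
\Xi\le V_{\xi',\theta'}\le CD+G_{\xi,\theta}+\langle\theta'-\theta,r\rangle\le CD+G_{\xi,\theta}+C\sqrt{D\,\Xi}.
$$
Young's inequality gives $\Xi\le C(G_{\xi,\theta}+D)$, and thus $\dot\Xi\le-\Xi/C$.

So $\Xi$ decays exponentially. The same holds for $r$ and $e$, by (11), and for $\int_t^\infty D\le\Xi(t)$. Finally, $\|\dot x\|+\|\dot\eta\|\le C\sqrt D$. Applying the Cauchy–Schwarz inequality on unit intervals and summing shows that $x$ and $\eta$ converge exponentially. By (10), so does each $\lambda_i$. ∎

### E. Fixed Weight-Balanced Graphs

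In Theorem V.1(i), the auxiliary variable $s_i$ may grow linearly, since $s_i/(w_it)\to\lambda^*$. On a fixed weight-balanced digraph, and in particular in the setting of [3], both this variable and the initialization of $y$ can be removed. With $d=(d_1,\dots,d_n)$, replace (6) and (7) by
$$
\dot\zeta=d-\overline Wx-L\zeta,\qquad \dot z=-Lz+\dot\zeta-2\overline W\dot x,\qquad\dot\lambda=-L\lambda+\dot z.\tag{17}
$$

**Corollary V.1.** Let the graph be fixed, strongly connected and weight-balanced. For any $x(0)\in\Omega$, $h_i(0)\ge1$ and arbitrary $\zeta(0),z(0),\lambda(0)$, the system (5), (17) has global solutions, and Theorems V.1 and V.2 apply to them. If a multiplier exists, all states are bounded and converge.

*Proof.* Here $w\equiv1_n$. The function $y=d-\overline Wx-L\zeta$ satisfies its equation in (6), and $\sum_iy_i=r$. Add the same constant vector to every $z_i$ so that $\bar z(0)=\bar\lambda(0)$. This leaves (17) unchanged.

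The range of $L$ is the zero-sum subspace, so there is $s(0)$ with $Ls(0)=z(0)-\lambda(0)$. Define $s$ by (6). Then $\dot s$ and $\lambda$ solve the same linear initial value problem, so $\lambda=\dot s$. We have obtained a solution of DCFA. The construction is reversed by setting $\zeta=\zeta(0)+\int_0^ty$, which gives existence.

If a multiplier exists, then $x,h,y,z,\lambda$ converge by the proof of Theorem V.1. So do $L\zeta=d-\overline Wx-y$ and $\bar\zeta=\bar\zeta(0)+R/n$. Hence $\zeta$ converges. ∎

## VI. Two Examples

It is natural to ask whether a better algorithm could converge under Assumption III.1 alone. For a closed convex set $\Omega\subset\mathbb R^3$ containing the origin, consider the one-agent problem
$$
\min\ v_2\quad\text{subject to}\quad v_3=0,\quad v\in\Omega,\tag{18}
$$
with solution set $X^*(\Omega)$.

A *continuous method* assigns to each such $\Omega$ a curve $v_\Omega:[0,\infty)\to\mathbb R^3$. We require that, for each fixed $t$, $v_{\Omega'}(t)\to v_\Omega(t)$ as $\Omega'\to\Omega$ in the Hausdorff distance.

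Both outputs $x$ and $\hat x$ of DCFA, started at $x(0)=0$, are continuous methods. Indeed, Lemma V.3 uses only feasibility, the cost is linear, and $P_{\Omega'}\to P_\Omega$ locally uniformly, so the usual continuous dependence theorem for differential equations applies.

**Theorem VI.1.** Suppose that a continuous method satisfies $\mathrm{dist}(v_\Omega(t),X^*(\Omega))\to0$ for every polyhedron $\Omega$ with $X^*(\Omega)\ne\emptyset$. Then:

(i) There is a compact $\Omega$ for which $v_\Omega(t)$ has no limit.

(ii) There is an $\Omega$ with $X^*(\Omega)\neq\emptyset$ for which $v_\Omega(t)$ does not approach $X^*(\Omega)$, and its cost does not tend to the optimal value.

*Proof.* Both examples use a set $S\ni0$ and points $\pi_1,\pi_2,\dots$, all in the plane $v_3=0$. For a decreasing positive sequence $(\varepsilon_j)$, put $\pi_j'=\pi_j+(0,0,\varepsilon_j)$ and
$$
\Omega^k=\overline{\mathrm{conv}}\big(S\cup\{\pi_j'\}_{j<k}\cup\{\pi_j\}_{j\ge k}\big),\qquad \Omega=\overline{\mathrm{conv}}\big(S\cup\{\pi'_j\}_{j\ge1}\big).
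$$
The set $\Omega^k$ depends only on $\varepsilon_1,\dots,\varepsilon_{k-1}$, and its Hausdorff distance from $\Omega$ is at most $\varepsilon_k$. In both examples it will be a polyhedron on which (18) is solvable.

We choose the sequence recursively. Given $\varepsilon_1,\dots,\varepsilon_{k-1}$, take $t_k\ge k$ with $\mathrm{dist}(v_{\Omega^k}(t_k),X^*(\Omega^k))<1/4$. By continuity, take $\varepsilon_k>0$, smaller than its predecessors, so that changing $\Omega^k$ by at most $\varepsilon_k$ moves the output at time $t_k$ by less than $1/4$. Then
$$
\mathrm{dist}(v_\Omega(t_k),X^*(\Omega^k))<1/2\quad\text{for all }k.\tag{19}
$$

(i) Let $S=[-1,1]\times\{(0,0)\}$ and $\pi_j=((-1)^j,-1/j,0)$. Then $\Omega$ is compact. Each $\pi_j$ with $j\ge k+2$ lies between an endpoint of $S$ and one of $\pi_k,\pi_{k+1}$. So $\Omega^k$ is a polytope, and $X^*(\Omega^k)=\{\pi_k\}$. By (19), the first coordinate of $v_\Omega(t_k)$ is alternately below $-1/2$ and above $1/2$.

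(ii) Let $S=[0,\infty)\times\{(0,0)\}$ and $\pi_j=(j,-1,0)$. Then
$$\Omega^k=\mathrm{conv}\{0,\pi_1',\dots,\pi_{k-1}',\pi_k\}+S,\qquad X^*(\Omega^k)=\pi_k+S.$$
By (19), the second coordinate of $v_\Omega(t_k)$ is below $-1/2$.

On the other hand, let $v$ be a convex combination of a point of $S$ and points $\pi'_j$ with weights $\alpha_j$. For every $\ell\ge1$,
$$
0\le-v_2=\sum_{j\le \ell}\alpha_j+\sum_{j>\ell}\alpha_j\le\frac{v_3}{\varepsilon_\ell}+\frac{v_1}{\ell}.
$$
The resulting bounds on $-v_2$ extend to the closure $\Omega$. Letting $\ell\to\infty$ shows that every feasible point has $v_2=0$. Thus $0\in X^*(\Omega)\subset\{v_2=0\}$, and both claims follow. ∎

Consequently, for any continuous method, the multiplier needed for convergence to a point in Theorem V.1(i) cannot be replaced by compactness of $\Omega$. Likewise, the hypotheses of Theorem V.1(ii) and (iii) cannot be omitted.

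## VII. Conclusions

Nonsmooth convex EMO problems can be solved in continuous time over time-varying unbalanced digraphs, without strict convexity and without tuning. A multiplier gives convergence to an optimal point, and a bounded solution set gives convergence of the running average to that set. No continuous method achieves either conclusion for all solvable problems.

Three questions are not settled here:

- whether the growing variable $s$ can be eliminated on general graphs;
- whether the gain threshold in Theorem V.2 is needed;
- whether $x(t)$ itself, and not only its average, approaches a bounded solution set when no multiplier exists.
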